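\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6.3in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[A criterion for global existence]{A criterion for global existence, and smoothing effects,\\ for reaction-diffusion equations on arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Porous medium equation. Reaction. Riemannian manifolds. Global existence. Faber--Krahn inequalities. Capacity.}
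\subjclass[2020]{Primary: 35K57. Secondary: 35K65, 35B44, 58J35, 31B15.}

\begin{abstract}
We study $u_t=\Delta u^m+u^p$, with $p>m>1$, on an arbitrary noncompact Riemannian manifold. We give a condition on the nonnegative initial datum which is necessary and sufficient for global existence, up to a constant factor depending only on $m$ and $p$. It is a pointwise inequality for the resolvent of the porous medium operator. As a consequence, for $p>m+\frac2N$, global existence for all data that are small in weak $L^{(p-m)N/2}$ is equivalent to the Sobolev inequality. We also obtain explicit conditions and smoothing effects under general Faber--Krahn inequalities. In $\R^N$ the criterion is equivalent to a capacitary inequality.
\end{abstract}

\maketitle

\section{Introduction}

We ask which nonnegative data $u_0$ give rise to a global in time solution of
\begin{equation}\label{problem}
\begin{cases}
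u_t=\Delta u^m+u^p & \text{in } M\times(0,\infty),\\
u=u_0 & \text{in } M\times\{0\}.
\end{cases}
\end{equation}
Here $M$ is a connected noncompact Riemannian manifold without boundary, of dimension $N$, with Laplace--Beltrami operator $\Delta$ and Riemannian measure $\mu$. Our standing assumption is
\[
m>1,\qquad p>m.
\]
The norm of $L^\nu(M)$ is denoted by $\|\cdot\|_\nu$. The main theorem requires nothing more of $M$. In the applications we consider manifolds of dimension $N\ge3$ supporting the Sobolev inequality
\begin{equation}\label{S}
C_s\|\psi\|_{2N/(N-2)}\le\|\nabla\psi\|_2\qquad\text{for all }\psi\in C_c^\infty(M),
\end{equation}
and possibly also the Poincar\'e inequality
\begin{equation}\label{P}
C_p\|\psi\|_{2}\le\|\nabla\psi\|_2\qquad\text{for all }\psi\in C_c^\infty(M).
\end{equation}
The model cases are $\R^N$, where only \eqref{S} holds, and the hyperbolic space $\mathbb H^N$, where both hold.

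\subsection{On some known results}
In $\R^N$, nontrivial global solutions exist if and only if $p>m+\frac2N$; see \cite{SGKM}, and \cite{F} for the original work on $m=1$. On Cartan--Hadamard manifolds of pinched negative curvature they exist for all $p>m$ \cite{GMuP}.

Our starting point is the paper \cite{GMP1} of Grillo, Meglioli and Punzo. Set $p_0=(p-m)\frac N2$. Their main result, \cite[Theorem 2.2]{GMP1}, gives global existence and smoothing estimates when \eqref{S} holds, $p>m+\frac2N$, and $u_0\in L^m\cap L^{p_0}$ is small in $L^{p_0}$. When \eqref{P} holds too, they treat every $p>m$, for data that are small in $L^{pN/2}$ and satisfy further integrability conditions.

In \cite{GMP2} the same authors consider the $p$-Laplacian, for which smallness in the critical Lebesgue space alone is shown to suffice, and they state analogous results for \eqref{problem}. Meglioli, Oliva and Petitta \cite{MOP} treat doubly nonlinear diffusion. For \eqref{problem}, under \eqref{S} and \eqref{P}, they obtain decay like $t^{-\gamma}$ for each $\gamma<\frac1{m-1}$. These results give sufficient conditions in terms of Lebesgue norms, and all of them assume a Sobolev inequality.

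More is known when the diffusion is linear. Baras and Pierre \cite{BP} characterized the admissible data by duality; see also \cite{DP}. For elliptic problems, Kalton and Verbitsky \cite{KV} and Brezis and Cabr\'e \cite{BrC} showed that solvability is equivalent, up to constants, to a pointwise bound of the first Picard correction by the solution of the linear problem. For manifolds see \cite{GV}, and \cite{MPS} for the parabolic case. Recent semigroup and volume growth criteria can be found in \cite{MP,QS}. The characterizations just mentioned rely on the linearity of the diffusion, and we know of no counterpart for $m>1$.

\subsection{Qualitative description of the results in the Riemannian setting}
To each datum we associate a number $\K(u_0)\in[0,\infty]$, homogeneous of degree $p-m$. It is defined through the elliptic equation $\phi-t\Delta\phi^m=g$, which contains no reaction term.
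\begin{itemize}
\item (See Theorem \ref{main}.) On every manifold and for every $p>m$, the condition $\K(u_0)<\varepsilon_0$ is sufficient for global existence, and the condition $\K(u_0)\le C_0$ is necessary. The two constants depend only on $m$ and $p$. Under the first condition the solution is bounded for positive times.
\item (See Theorem \ref{thmFK}.) Under a Faber--Krahn inequality, $\K$ is controlled by an explicit rearrangement invariant norm.
\item (See Corollary \ref{corS}.) Under \eqref{S}, the conclusions of \cite[Theorem 2.2]{GMP1} hold for data that are small in weak $L^{p_0}$, and one smallness condition gives all the smoothing effects. Conversely, global existence for small data in $L^{p_0}$ implies \eqref{S}.
\item (See Corollary \ref{corP}.) Under \eqref{S} and \eqref{P}, logarithmic decay of the rearrangement of $u_0$ is enough. For data in Lebesgue spaces we obtain the rate $(\log t/t)^{1/(m-1)}$, which is optimal on $\mathbb H^N$.
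\end{itemize}
Thus the critical amplitude of every datum is determined up to a universal factor. We do not determine its exact value, and we do not address uniqueness.

\subsection{The Euclidean case}
The criterion appears to be new in $\R^N$ as well. There, Andreucci and DiBenedetto \cite{AD} proved that a global solution can exist only if $\int_{B_R(x)}u_0\le CR^{N-2/(p-m)}$ for all balls. The best sufficient condition known to us is due to Ishige, Miyake and Sato \cite[Theorem 1.3]{IMS}. It requires that
\[
\sup_{x,R}\ R^{\frac2{p-m}}\Big(R^{-N}\int_{B_R(x)}u_0^\nu\,dy\Big)^{1/\nu}
\]
be small for some $\nu\in(1,p_0)$. Theorem \ref{thmE} closes the gap between these two conditions. The admissible data are, up to a constant factor, those dominated by a Riesz capacity whose indices depend only on $p-m$.

\subsection{Organization of the paper}
Section \ref{statements} contains the statements. Section \ref{elliptic} collects the properties of the resolvent. In Section \ref{estimates} we bound the solutions of approximating problems, and in Section \ref{proofmain} we prove the criterion. Faber--Krahn inequalities are treated in Section \ref{secFK}, and the Euclidean case in Section \ref{secE}.

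\section{Statements of main results}\label{statements}

We use the abbreviations
\[
a=p-m,\qquad q=p-m+1,\qquad r=\frac pm,\qquad \beta=\frac m{m-1}.
\]
Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $m$ and $p$. Inequalities between functions hold almost everywhere.

\subsection{Global existence on Riemannian manifolds}
As in \cite{GMP1}, we work with very weak solutions.

\begin{definition}\label{defsol}
Let $0\le u_0\in L^1_\loc(M)$. A \emph{global solution} of \eqref{problem} is a function $0\le u\in L^p_\loc(M\times[0,\infty))$ such that, for all $\varphi\in C_c^\infty(M\times[0,\infty))$,
\[
-\int_0^\infty\!\!\int_M u\,\varphi_t\,d\mu\,dt=\int_0^\infty\!\!\int_M(u^m\Delta\varphi+u^p\varphi)\,d\mu\,dt+\int_Mu_0\,\varphi(\cdot,0)\,d\mu .
\]
\end{definition}

Fix an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $M$ by smooth relatively compact domains. Given a measurable $g:M\to[0,\infty]$ and $t>0$, let $\phi_n\ge0$ solve
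\[
\phi_n-t\Delta\phi_n^m=g\wedge n\ \text{ in }\Omega_n,\qquad \phi_n=0\ \text{ on }\partial\Omega_n .
\]
The sequence $\phi_n$ increases, and we call $J_tg:=\lim_n\phi_n$ the \emph{resolvent} of $g$. We also set
\[
P_tg:=\sum_{k=0}^\infty 2^{-k}t\,\big(J_{2^{-k}t}\,g\big)^p .
\]
This is a dyadic version of $\int_0^t(J_sg)^p\,ds$. It plays the role of the first Picard correction.

\begin{definition}
If $(J_tg)^m\in L^1_\loc(M)$ for all $t>0$, we set
\[
\K(g):=\inf\big\{A>0:\ J_t\big(A^{-1}P_tg\big)\le J_tg\ \text{ for all }t>0\big\},
\]
with $\inf\emptyset=\infty$. Otherwise we set $\K(g):=\infty$.
\end{definition}

\begin{theorem}\label{main}
Let $p>m>1$. There are positive constants $\varepsilon_0,C_0,C$, depending only on $m$ and $p$, such that the following holds for every $M$ and every $0\le u_0\in L^1_\loc(M)$.
\begin{itemize}
\item[(i)] If $\K(u_0)<\varepsilon_0$, then \eqref{problem} has a global solution $u$ which satisfies, for all $t>0$,
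\begin{equation}\label{mainest}
u(t)\le C\,J_{4^mt}\,u_0,\qquad \|u(t)\|_\infty\le C\Big(\frac{\K(u_0)}{t}\Big)^{\frac1{p-1}} .
\end{equation}
In particular $\|u(t)\|_\nu\le C\|u_0\|_\nu$ for all $1\le\nu\le\infty$.
\item[(ii)] If \eqref{problem} has a global solution, then $\K(u_0)\le C_0$.
\end{itemize}
\end{theorem}

\begin{remark}
We shall see that $\K(\lambda u_0)=\lambda^{a}\K(u_0)$. Hence some positive multiple of $u_0$ gives rise to a global solution if and only if $\K(u_0)<\infty$. For $u_0\not\equiv0$, the supremum of the admissible multipliers lies between $(\varepsilon_0/\K(u_0))^{1/a}$ and $(C_0/\K(u_0))^{1/a}$.
\end{remark}

We now make the criterion explicit. Let $\Lambda:(0,\infty)\to(0,\infty)$ be nonincreasing. We say that $M$ supports the \emph{Faber--Krahn inequality} with function $\Lambda$ if
\begin{equation}\label{FK}
\Lambda(v)\,\|\psi\|_2^2\le\|\nabla\psi\|_2^2
\end{equation}
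whenever $\psi\in H^1(M)$ has compact support and $\mu(\{\psi\ne0\})\le v$. For $g\ge0$, let $g^*$ be the decreasing rearrangement of $g$ and let $g^{**}(v)=\frac1v\int_0^vg^*$. Define
\[
\Psi(v):=\int_0^\infty\min\Big\{1,\frac vs\Big\}^{a}\frac{ds}{s\Lambda(s)},\qquad
\|g\|_\Lambda:=\sup_{v>0}\ \Psi(v)^{1/a}\,g^{**}(v).
\]

\begin{theorem}\label{thmFK}
Let $p>m>1$. Assume that \eqref{FK} holds and that $\Psi(1)<\infty$. Then
\begin{equation}\label{KFK}
\K(u_0)\le C\,\|u_0\|_\Lambda^{a}.
\end{equation}
Hence there is $\varepsilon_1=\varepsilon_1(m,p)>0$ such that Theorem \ref{main}{\rm(i)} applies whenever $\|u_0\|_\Lambda<\varepsilon_1$. For all $t>0$ the solution satisfies $u(t)^{**}\le Cu_0^{**}$ and
\begin{equation}\label{smoothFK}
\|u(t)\|_\infty\le C\inf_{v>0}\Big\{u_0^{**}(v)+\Big(\frac1t\int_0^v\frac{ds}{s\Lambda(s)}\Big)^{\frac1{m-1}}\Big\}.
\end{equation}
\end{theorem}

For $1\le\nu<\infty$ put $\|g\|_{\nu,\infty}:=\sup_v v^{1/\nu}g^{**}(v)$. This is the norm of weak $L^\nu$ if $\nu>1$, and the $L^1$ norm if $\nu=1$. In both cases $\|g\|_{\nu,\infty}\le\|g\|_\nu$.

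\begin{corollary}\label{corS}
Let $N\ge3$, $m>1$ and $p>m+\frac2N$. The following are equivalent.
\begin{itemize}
\item[(a)] The Sobolev inequality \eqref{S} holds for some $C_s>0$.
\item[(b)] For some $\varepsilon>0$, \eqref{problem} has a global solution whenever $\|u_0\|_{p_0,\infty}<\varepsilon$.
\item[(c)] For some $\varepsilon>0$, \eqref{problem} has a global solution whenever $u_0$ is bounded, compactly supported and $\|u_0\|_{p_0}<\varepsilon$.
\end{itemize}
If {\rm(a)} holds, one can take $\varepsilon=c(m,p,N)\,C_s^{2/a}$ in {\rm(b)}. The solution then satisfies, for all $1\le\nu<s\le\infty$ and $t>0$,
\begin{equation}\label{smoothS}
\|u(t)\|_s\le \Gamma\,t^{-\gamma}\,\|u_0\|_{\nu,\infty}^{1-(m-1)\gamma},\qquad \gamma=\Big(1-\frac\nu s\Big)\frac{N}{2\nu+N(m-1)},
\end{equation}
where $\Gamma=\Gamma(m,p,N,C_s,\nu,s)$. If $1<\nu<\infty$ and $\varepsilon$ is further reduced in terms of $\nu$, then also $\|u(t)\|_\nu\le\|u_0\|_\nu$.
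\end{corollary}

\begin{corollary}\label{corP}
Let $N\ge3$ and $p>m>1$, and assume \eqref{S} and \eqref{P}. Then Theorem \ref{thmFK} applies with
\[
\Psi(v)\asymp\begin{cases}
\log(e+v) & \text{if } v\ge1,\\
v^{\min\{a,2/N\}} & \text{if } v<1,\ a\ne\frac2N,\\
v^{2/N}\log(e/v) & \text{if } v<1,\ a=\frac2N .
\end{cases}
\]
In particular, let $\max\{1,p_0\}\le\nu<\infty$, with $\nu>1$ if $p_0=1$. If $\|u_0\|_{\nu,\infty}$ is small enough, then there is a global solution, and
\begin{equation}\label{smoothP}
\|u(t)\|_\infty\le\Gamma\Big(\frac{\log t}{t}\Big)^{\frac1{m-1}}\qquad\text{for all }t\ge2 .
\end{equation}
All constants here depend only on $m,p,N,C_s,C_p,\nu$.
\end{corollary}

\begin{remark}
The $L^{p_0}$--$L^s$ estimates of \cite[Theorem 2.2]{GMP1} are proved there under a smallness condition that degenerates as $s\to\infty$. They follow from \eqref{smoothS} with $\nu=p_0$. The $L^\infty$ estimate of that theorem follows by taking a weighted geometric mean of the cases $\nu=p_0$ and $\nu=m$, with $s=\infty$.

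On $\mathbb H^N$, Corollary \ref{corP} covers $u_0=\varepsilon(1+d(x,o))^{-1/(p-m)}$ for small $\varepsilon$, a datum that lies in no $L^\nu$ with $\nu<\infty$. The rate \eqref{smoothP} cannot be improved there, because it is the exact rate of the equation without reaction \cite{VazH,GM}. For decay estimates for degenerate equations under Faber--Krahn inequalities, see \cite{AT}.
\end{remark}

\subsection{Euclidean reaction-diffusion problems}
Let $M=\R^N$, $N\ge3$ and $p>m+\frac2N$. Set $\alpha=2/q$ and $q'=q/(q-1)$, so that $\alpha q'=2/a<N$. Let $I_\alpha g(x)=\int|x-y|^{\alpha-N}g(y)\,dy$. The Riesz capacity of a compact set $E$ is
\[
\capa_{\alpha,q'}(E):=\inf\big\{\|\psi\|_{q'}^{q'}:\ \psi\ge0,\ I_\alpha\psi\ge1\text{ on }E\big\}.
\]
Let $[g]\in[0,\infty]$ be the least constant such that $\int_Eg\,dx\le[g]\capa_{\alpha,q'}(E)$ for all compact $E$.

\begin{theorem}\label{thmE}
There are positive constants $c,C$, depending only on $m,p,N$, such that for all $0\le u_0\in L^1_\loc(\R^N)$
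\[
c\,[u_0]^{p-m}\le\K(u_0)\le C\,[u_0]^{p-m}.
\]
Consequently, there are $0<\varepsilon_2\le C_2$, depending only on $m,p,N$, such that \eqref{problem} has a global solution satisfying \eqref{mainest} if $[u_0]<\varepsilon_2$, and has no global solution if $[u_0]>C_2$.
\end{theorem}

For example, if $p=m+1$ then $\capa_{\alpha,q'}$ is a multiple of the Newtonian capacity.

\section{Auxiliary results for elliptic problems}\label{elliptic}

From now on $\Omega\Subset M$ is a smooth domain, and functions on $\Omega$ are extended by zero. We use the following form of the maximum principle.

\begin{lemma}\label{MP}
Let $Y,\Delta Y\in L^1_\loc(\Omega)$, with $\Delta Y\ge0$ on $\{Y>0\}$. Suppose that $Y\le y$ for some $y\in C(\overline\Omega)$ vanishing on $\partial\Omega$. Then $Y\le0$.
\end{lemma}

\begin{proof}
For $\delta>0$, the function $(Y-\delta)_+$ has compact support in $\Omega$, and it is subharmonic by Kato's inequality \cite{Kato}. Testing against the solution of $-\Delta\zeta=1$, $\zeta|_{\partial\Omega}=0$, gives $\int(Y-\delta)_+\,d\mu\le0$.
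\end{proof}

We recall some classical facts, see \cite{BS} and \cite[Chapter 10]{V}. For $0\le g\in L^\infty(\Omega)$ and $t>0$, the equation
\begin{equation}\label{res}
(z/t)^{1/m}-\Delta z=g
\end{equation}
has a unique solution $0\le z=z_t^\Omega[g]\in H_0^1(\Omega)\cap C(\overline\Omega)$. The map $g\mapsto J_t^\Omega g:=(z_t^\Omega[g]/t)^{1/m}$ is a contraction for the $L^1$ norm, it does not increase any $L^\nu$ norm, and
\begin{equation}\label{trunc}
\int(J_t^\Omega g-\lambda)_+\,d\mu\le\int(g-\lambda)_+\,d\mu\qquad\text{for all }\lambda\ge0 .
\end{equation}
On $M$ we write $z_t[g]:=t(J_tg)^m=\lim_nz_t^{\Omega_n}[g\wedge n]$. This function is lower semicontinuous in $(x,t)$.

\begin{lemma}\label{props}
The following properties hold. Properties {\rm(a)--(d)} also hold for $z_t^\Omega$, for bounded data.
\begin{itemize}
\item[(a)] If $Z\ge0$, $Z,\Delta Z\in L^1_\loc$ and $(Z/t)^{1/m}-\Delta Z\ge g$, then $z_t[g]\le Z$.
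\item[(b)] $z_t[g]$ is nondecreasing in $t$, and nondecreasing and convex in $g$. Moreover, for $\lambda>0$,
\begin{equation}\label{scal}
z_t[\lambda g]=\lambda\,z_{\lambda^{m-1}t}[g],\qquad J_t(\lambda g)=\lambda\,J_{\lambda^{m-1}t}\,g .
\end{equation}
\item[(c)] If $g_k\uparrow g$, then $z_t[g_k]\uparrow z_t[g]$.
\item[(d)] $(J_tg)^{**}\le g^{**}$, and $\|J_tg\|_\nu\le\|g\|_\nu$ for $1\le\nu\le\infty$.
\item[(e)] If $g_k\uparrow g$ and each $g_k$ is bounded, then $z_t^{\Omega_k}[g_k]\uparrow z_t[g]$.
\item[(f)] If $z_t[g]\in L^1_\loc(M)$, then $g\in L^1_\loc(M)$ and $z_t[g]$ solves \eqref{res} in $\mathcal D'(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
In $\Omega$, (a) is Lemma \ref{MP} applied to $z_t^\Omega[g]-Z$. It implies monotonicity in $t$, $g$ and $\Omega$. Since $z\mapsto z^{1/m}$ is concave, a convex combination of solutions is a supersolution for the same combination of the data. This gives convexity. Formula \eqref{scal} follows from uniqueness, and (c) from the $L^1$ contraction. Property (d) follows from \eqref{trunc} and the identity
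\begin{equation}\label{starstar}
v\,g^{**}(v)=\sup_{\mu(E)\le v}\int_Eg\,d\mu=\inf_{\lambda\ge0}\Big\{\lambda v+\int(g-\lambda)_+\,d\mu\Big\}.
\end{equation}
The statements on $M$, and (e), follow because increasing limits can be interchanged. For (f), test the equation for $z_t^{\Omega_n}[g\wedge n]$ with $0\le\psi\in C_c^\infty(M)$ and let $n\to\infty$.
\end{proof}

By \eqref{scal} we have $P_t(\lambda g)=\lambda^{a+1}P_{\lambda^{m-1}t}\,g$, and therefore
\begin{equation}\label{homog}
\K(\lambda g)=\lambda^a\K(g).
\end{equation}
Since $z_t[g]$ is nondecreasing in $t$,
\begin{equation}\label{slow}
(J_sg)^p\le2^r(J_tg)^p\qquad\text{for }t/2\le s\le t .
\end{equation}
Setting
\[
\T g:=\int_0^\infty(J_tg)^p\,dt,
\]
we deduce that
\begin{equation}\label{PT}
2^{-r}\int_0^t(J_sg)^p\,ds\le P_tg\le2^r\,\T g .
\end{equation}

\section{Pointwise and smoothing estimates for the approximating problems}\label{estimates}

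For bounded $g,f\ge0$, consider the problem
\begin{equation}\label{forced}
U_t=\Delta U^m+f\ \text{ in }\Omega\times(0,\infty),\qquad U=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad U(0)=g .
\end{equation}
We use the following standard facts; see \cite[Chapters 5, 6, 10]{V} and \cite{ACP}. Their proofs are the same in a smooth relatively compact domain of a manifold as in the Euclidean case.
\begin{itemize}
\item Problem \eqref{forced} has a unique weak solution $0\le U\in C([0,\infty);L^1(\Omega))$. For $0<\delta<T$, it is bounded on $\Omega\times(0,T)$, with $U^m\in L^2(0,T;H^1_0(\Omega))$ and $\partial_tU^m\in L^2(\Omega\times(\delta,T))$.
\item The implicit Euler scheme converges to $U$ in $L^1(\Omega)$, locally uniformly in time.
\item Let $\bar U\ge0$ be bounded and continuous in $L^1(\Omega)$ on $[0,T]$, with $\bar U^m\in L^2(0,T;H^1(\Omega))$. If $\bar U(0)\ge g$ and $\bar U_t-\Delta\bar U^m\ge\bar f$ weakly, where $\bar f\in L^1$, then
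\begin{equation}\label{comp}
\int_\Omega(U-\bar U)_+(t)\,d\mu\le\int_0^t\!\!\int_\Omega(f-\bar f)_+\,d\mu\,ds\qquad\text{for }t\le T.
\end{equation}
\end{itemize}

The next estimate replaces Duhamel's formula. Its first assertion is the scaling argument of B\'enilan and Crandall \cite{BC}. The idea of combining that monotonicity with an integrated form of the equation to get pointwise bounds appears, for instance, in \cite{BV}.

\begin{proposition}\label{duhamel}
Let $U$ solve \eqref{forced}, and assume that $t\mapsto t^\beta f(t)$ is nondecreasing. Then $t\mapsto t^{1/(m-1)}U(t)$ is nondecreasing, and for all $t>0$
\[
U(t)^m\le\frac{2^{\beta+1}}{t}\ z^\Omega_{2^{m+1}t}\Big[g+\int_0^{2t}f(s)\,ds\Big].
\]
\end{proposition}

\begin{proof}
For $\lambda\ge1$, the function $\lambda U(\lambda^{m-1}t)$ solves \eqref{forced} with datum $\lambda g\ge g$ and source $\lambda^mf(\lambda^{m-1}t)\ge f(t)$. By \eqref{comp} it dominates $U(t)$, which is the first assertion. In particular
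\begin{equation}\label{avg}
U(t)^m\le\frac{2^\beta}{t}\int_t^{2t}U(s)^m\,ds .
\end{equation}

Put $\tau=2t$, $F=g+\int_0^\tau f\,ds$, $z=z^\Omega_{2^m\tau}[F]$ and $\phi=J^\Omega_{2^m\tau}F$. Thus $z=\tau(2\phi)^m$ and $\Delta z=\phi-F$. For $l\in\mathbb N$ and $\delta=\tau/l$, consider the Euler scheme
\[
U_0=g,\qquad U_i-\delta\Delta U_i^m=U_{i-1}+\int_{(i-1)\delta}^{i\delta}f\,ds\quad(1\le i\le l),
\]
and set $Y_i=\delta\sum_{j=1}^iU_j^m-(1+\frac il)z$. Then
\[
Y_i-Y_{i-1}=\delta\big(U_i^m-(2\phi)^m\big),\qquad
\Delta Y_i\ge U_i-F-\Big(1+\frac il\Big)(\phi-F)\ge U_i-2\phi .
\]
We have $Y_0\le0$. If $Y_{i-1}\le0$, then on $\{Y_i>0\}$ the first relation gives $U_i>2\phi$, and the second gives $\Delta Y_i>0$. Hence $Y_i\le0$ by Lemma \ref{MP}. By induction $Y_l\le0$. Letting $l\to\infty$ we get $\int_0^\tau U^m\,ds\le2z$, and \eqref{avg} concludes the proof.
\end{proof}

We approximate \eqref{problem} by the problems
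\begin{equation}\label{approx}
\partial_tu_n=\Delta u_n^m+u_n^p\wedge n\ \text{ in }\Omega_n\times(0,\infty),\qquad u_n|_{\partial\Omega_n}=0,\qquad u_n(0)=u_0\wedge n .
\end{equation}
The reaction is bounded, nondecreasing and Lipschitz, so there is a unique global weak solution $u_n$. By \eqref{comp} and Gronwall's lemma, $u_n$ is nondecreasing in $n$ and in $u_0$. The scaling argument above does not apply to \eqref{approx} when $p>m$, and we use it only for \eqref{forced}.

\begin{proposition}\label{apriori}
There is $\varepsilon_0=\varepsilon_0(m,p)>0$ such that, if $\K(u_0)<A<\varepsilon_0$, then for all $n$ and all $t>0$
\begin{equation}\label{unest}
u_n(t)\le C\,J_{4^mt}\,u_0,\qquad \|u_n(t)\|_\infty^{p-1}\le\frac{CA}t\le\frac1t .
\end{equation}
\end{proposition}

\begin{proof}
Write $L=4^m$, $\phi_t=J_tu_0$ and $P_t=P_tu_0$. By hypothesis $z_t[A^{-1}P_t]\le z_t[u_0]\in L^1_\loc$, so $P_t\in L^1_\loc$ by Lemma \ref{props}(f). Convexity and \eqref{scal} with $\lambda=2$ give
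\begin{equation}\label{sum}
z_{2^{m+1}t}\big[u_0+A^{-1}P_{Lt}\big]\le z_{Lt}[u_0]+z_{Lt}\big[A^{-1}P_{Lt}\big]\le2Lt\,\phi_{Lt}^m .
\end{equation}

\emph{Step 1: a source that dominates the reaction.} Let
\[
\kappa=\frac{L}{(m-1)2^{r+\beta-1}A},\qquad f(t)=\kappa\sup_{0<s\le t}(s/t)^\beta\phi_{Ls}^p .
\]
Fix $n$ and $j\in\mathbb N$. Let $U$ solve \eqref{forced} in $\Omega_n$ with datum $u_0\wedge n$ and source $f\wedge j$. The function $t^\beta(f\wedge j)$ is nondecreasing in $t$, hence so is $t^{1/(m-1)}U$.

To estimate $U$ at a given time $t$, we modify the source after that time. Put $t_k=2^{-k}t$ and
\[
\tilde f(s)=2^r\kappa\sum_{k\ge0}(t_k/s)^\beta\,\phi_{Lt_k}^p\,\one_{\{s>t_k/2\}},\qquad s>0 .
\]
Then $s^\beta\tilde f(s)$ is nondecreasing, and $f\le\tilde f$ on $(0,t]$ by \eqref{slow}. Since $\int_{t_k/2}^\infty(t_k/s)^\beta ds=(m-1)2^{\beta-1}t_k$, the choice of $\kappa$ gives
\[
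\int_0^\infty\tilde f(s)\,ds=A^{-1}P_{Lt}.
\]
In particular $f\in L^1(\Omega_n\times(0,t))$. Up to time $t$, $U$ lies below the solution with source $\tilde f\wedge j$. Applying Proposition \ref{duhamel} to that solution and using \eqref{sum}, we get $U(t)^m\le2^{\beta+2}L\,\phi_{Lt}^m$. Since $f(t)\ge\kappa\phi_{Lt}^p$, we have shown that for all $t>0$
\begin{equation}\label{Ubound}
U(t)\le C\phi_{Lt},\qquad f(t)\ge\kappa_1U(t)^p,\qquad\text{where }\kappa_1=c/A .
\end{equation}

\emph{Step 2: a bounded supersolution.} We use a time-dependent version of the concave truncation of \cite{BCMR}. Let
\[
H(y)=\int_0^y\min\{1,s^{-r}\}\,ds,\qquad\Phi(\xi)=H(\xi^m)^{1/m},\qquad c_r=\Big(\frac{r-1}r\Big)^r .
\]
The function $H$ is concave and bounded by $\frac r{r-1}$. Also $\Phi(\xi)\le\xi$, with equality on $[0,1]$. From $\Phi'=H'(\xi^m)(\xi/\Phi)^{m-1}$ and $yH'(y)\le H(y)$ we obtain
\begin{equation}\label{Phi}
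\Phi'(\xi)\ge H'(\xi^m),\qquad0\le\xi\Phi'(\xi)\le\Phi(\xi).
\end{equation}
Set $\kappa_2=\frac{m-1}4c_r\kappa_1$ and
\[
\ell(t)=(\kappa_2t)^{-\frac1{p-1}},\qquad\xi=U/\ell,\qquad\bar u=\ell\,\Phi(\xi),\qquad\theta=H'(\xi^m)=\min\{1,\xi^{-p}\}.
\]
Then
\begin{equation}\label{ubar}
U\wedge\ell\le\bar u\le U,\qquad c_r\bar u^p\le(U\wedge\ell)^p=\theta U^p .
\end{equation}
Moreover $\nabla\bar u^m=\theta\nabla U^m$ and $\langle\nabla\theta,\nabla U^m\rangle\le0$. Test the equation for $U$ with $\theta\psi$, where $\psi\ge0$ is a test function. This gives, in the weak sense,
\begin{equation}\label{chain}
\bar u_t-\Delta\bar u^m\ge\theta\,(f\wedge j)+\Big[\big(\Phi'(\xi)-\theta\big)U_t+\ell'\big(\Phi(\xi)-\xi\Phi'(\xi)\big)\Big]\one_{\{U>\ell\}} .
\end{equation}
To justify the chain rule, note that $U<\ell$ for small $t$, and that $U\vee\ell\in H^1(\Omega_n\times(\delta,T))$ for $0<\delta<T$. The functions $1-\theta$ and $\bar u-U$ are locally Lipschitz functions of $(U\vee\ell,t)$ and vanish on $\{U\le\ell\}$. Hence only the time derivative of $U\vee\ell$ is involved.

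On $\{U>\ell\}$ we have $U_t\ge-\frac U{(m-1)t}$, and $\frac1t=\kappa_2\ell^{p-1}\le\kappa_2\bar u^{p-1}$. By \eqref{Phi}, the square bracket in \eqref{chain} is therefore at least
\[
-\Big(\frac1{m-1}+\frac1{p-1}\Big)\frac{\bar u}t\ge-\frac{2\kappa_2}{m-1}\bar u^p=-\frac{c_r\kappa_1}2\bar u^p .
\]
By \eqref{Ubound} and \eqref{ubar}, $\theta(f\wedge j)\ge c_r\kappa_1\bar u^p-(f-j)_+$. If $\varepsilon_0$ is small enough, then $c_r\kappa_1\ge2$, and so
\[
\bar u_t-\Delta\bar u^m\ge\bar u^p-(f-j)_+,\qquad\bar u(0)=u_0\wedge n .
\]

\emph{Step 3: comparison.} By \eqref{comp} and Gronwall's lemma,
\[
\int_{\Omega_n}(u_n-\bar u)_+(t)\,d\mu\le e^{C_nt}\int_0^t\!\!\int_{\Omega_n}(f-j)_+\,d\mu\,ds,
\]
where $C_n$ is the Lipschitz constant of $y\mapsto y^p\wedge n$. The right-hand side tends to $0$ as $j\to\infty$. By \eqref{Ubound} and \eqref{ubar}, $\bar u(t)\le C\min\{\phi_{Lt},\ell(t)\}$ for every $j$, so $u_n(t)$ obeys the same bound. Since $\kappa_2=c/A$, this proves \eqref{unest}, after a further reduction of $\varepsilon_0$.
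\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $u(t)=\lim_nu_n(t)$. Letting $n\to\infty$ and $A\downarrow\K(u_0)$ in \eqref{unest} gives \eqref{mainest}. The $L^\nu$ bounds follow from Lemma \ref{props}(d). By \eqref{PT},
\[
\int_0^Tu^p\,dt\le C\,P_{4^mT}\,u_0\in L^1_\loc(M)\qquad\text{for all }T>0 .
\]
Hence we may pass to the limit in the weak formulation of \eqref{approx} by dominated convergence.
\end{proof}

For the converse, we first turn a global solution into a family of elliptic supersolutions. We average in time against a slowly decaying weight, which produces the doubling property \eqref{doubling}.

\begin{lemma}\label{lemZ}
Let $u$ be a global solution of \eqref{problem}. Fix $\tau>0$, and put $t_k=2^k\tau$ for integers $k\le0$. There are functions $Z_k\ge0$, with $Z_k,\Delta Z_k\in L^1_\loc(M)$, such that
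\begin{gather}
Z_{k-1}\le Z_k\le4Z_{k-1},\label{doubling}\\
(Z_k/t_k)^{1/m}-\Delta Z_k\ge u_0+c_1\sum_{i\le k}t_i^{1-r}Z_i^r,\label{Zeq}
\end{gather}
where $c_1=c_1(m,p)>0$.
\end{lemma}

\begin{proof}
Let $B=(2+\beta)^m$, and define
\[
\omega_k(s)=\Big(1+\frac s{Bt_k}\Big)^{-2},\qquad\chi(s)=\Big(1-\frac s{B\tau}\Big)_+^\beta,\qquad Z_k=\int_0^\infty\omega_k\chi\,u^m\,ds .
\]
Since $\omega_{k-1}\le\omega_k\le4\omega_{k-1}$, \eqref{doubling} holds. The function $\omega_k\chi$ belongs to $C_c^1([0,\infty))$, so Definition \ref{defsol} yields
\begin{equation}\label{Zid}
-\int_0^\infty(\omega_k\chi)'u\,ds-\Delta Z_k=u_0+\int_0^\infty\omega_k\chi\,u^p\,ds\qquad\text{in }\mathcal D'(M).
\end{equation}
We have $-\chi'=\frac\beta{B\tau}\chi^{1/m}$, hence $-(\omega_k\chi)'\le\frac{2+\beta}{Bt_k}\omega_k\chi^{1/m}$. As $\omega_k\,ds/(Bt_k)$ is a probability measure, Jensen's inequality bounds the first term of \eqref{Zid} by
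\[
(2+\beta)\Big(\frac{Z_k}{Bt_k}\Big)^{1/m}=\Big(\frac{Z_k}{t_k}\Big)^{1/m}.
\]

Next let $\eta_i(s)=\min\{1,s/(Bt_i)\}^{1/2}$. Then $\int_0^\infty\omega_i\eta_i^{-1}ds\le3Bt_i$, and H\"older's inequality gives
\[
t_i^{1-r}Z_i^r\le(3B)^{r-1}\int_0^\infty\omega_i\,\eta_i^{r-1}\chi\,u^p\,ds .
\]
With $y=s/(Bt_k)$ we have
\[
\sum_{i\le k}\omega_i\eta_i^{r-1}=\sum_{l\ge0}\frac{\min\{1,2^ly\}^{(r-1)/2}}{(1+2^ly)^2}\le\frac C{(1+y)^2}=C\omega_k .
\]
Thus the last integral in \eqref{Zid} is at least $c_1\sum_{i\le k}t_i^{1-r}Z_i^r$.
\end{proof}

The second ingredient is a domination principle for the nonlinear resolvent.

\begin{lemma}\label{domination}
Let $t_k$ be as above, let $0\le g\in L^\infty(\Omega)$, and set $h_k=z^\Omega_{t_k}[g]$. Let $l\le0$, let $f_l,\dots,f_0\ge0$ be bounded, and set $y_k=z^\Omega_{t_k}[f_l+\dots+f_k]$. Assume that
\[
y_k\le h_k-h_{k-1}\quad\text{on }\{f_k>0\},\qquad l\le k\le0 .
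\]
Then $y_0\le h_0$ in $\Omega$.
\end{lemma}

\begin{proof}
Put $y_{l-1}=0$ and $D_k=h_k-y_k$, so that $D_{l-1}\ge0$. It suffices to show that $D_{k-1}\ge0$ implies $D_k\ge D_{k-1}$.

Let $Q_k(y,D)=t_k^{-1/m}\big((y+D)^{1/m}-y^{1/m}\big)$. This expression is increasing in $D$. For $D\ge0$ it is nonincreasing in $y$ and in $k$. By \eqref{res}, the function $Y=D_{k-1}-D_k$ satisfies
\[
\Delta Y=Q_{k-1}(y_{k-1},D_{k-1})-Q_k(y_k,D_k)-f_k .
\]
On $\{f_k>0\}$ the hypothesis gives $D_k\ge h_{k-1}\ge D_{k-1}$. Hence $f_k=0$ on $\{Y>0\}$. Since $y_k\ge y_{k-1}$, on $\{Y>0\}$ we also have
\[
Q_k(y_k,D_k)\le Q_k(y_k,D_{k-1})\le Q_{k-1}(y_{k-1},D_{k-1}).
\]
Thus $\Delta Y\ge0$ on $\{Y>0\}$, and $Y\le0$ by Lemma \ref{MP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $\tau>0$ and take $t_k,Z_k$ from Lemma \ref{lemZ}. By Lemma \ref{props}(a), $z_{t_k}[u_0]\le Z_k$. In particular $z_\tau[u_0]\in L^1_\loc(M)$. Fix $n$, and put
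\[
\Omega=\Omega_n,\qquad h_k=z^\Omega_{t_k}[u_0\wedge n],\qquad d_k=h_k-h_{k-1}.
\]
Then $0\le d_k\le h_k\le\min\{Z_k,\,n^mt_k\}$.

\emph{Step 1: rescaling.} Let $b=2^{1/(m-1)}$, so that $2b=b^m$. For $j\ge0$ let $Z_k^j=b^{-j}Z_{k-j}$. Multiplying \eqref{Zeq}, at the index $k-j$, by $b^{-j}$ gives
\begin{equation}\label{Zj}
(Z_k^j/t_k)^{1/m}-\Delta Z_k^j\ge c_1b^{ja}\sum_{i\le k}t_i^{1-r}(Z_i^j)^r ,
\end{equation}
because $b^{-j}2^{j(r-1)}b^{jr}=b^{ja}$. By \eqref{doubling}, $bZ_k^j\le Z_k^{j-1}\le4bZ_k^j$ for $j\ge1$. Since $Z_k^0\ge d_k$, the sets
\[
E_k^j=\{Z_k^j<d_k\le Z_k^{j-1}\},\qquad j\ge1,
\]
form a partition of $\{d_k>0\}$ up to a null set. On $E_k^j$ we have $Z_k^j<d_k\le4bZ_k^j$.

\emph{Step 2: domination for fixed $j$.} Fix $l\le0$ and $j\ge1$. For $l\le k\le0$ let
\[
f_k^j=c_1(4b)^{-r}\,b^{ja}\,t_k^{1-r}d_k^r\,\one_{E_k^j}.
\]
The sum $f_l^j+\dots+f_k^j$ is at most the right-hand side of \eqref{Zj}. Hence $z^\Omega_{t_k}[f_l^j+\dots+f_k^j]\le Z_k^j$, and this is less than $d_k$ on $\{f_k^j>0\}$. Lemma \ref{domination} gives
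\[
z_\tau^\Omega\big[f_l^j+\dots+f_0^j\big]\le h_0\qquad\text{for every }j\ge1 .
\]

\emph{Step 3: summation over $j$.} The weights $(b^a-1)b^{-ja}$, $j\ge1$, add up to $1$, and they cancel the factor $b^{ja}$ in $f_k^j$. We apply convexity to finite partial sums, recalling that $z_\tau^\Omega[0]=0$. We then use Lemma \ref{props}(c) to sum over all $j$ and to let $l\to-\infty$. This gives
\begin{equation}\label{dsum}
z_\tau^\Omega\Big[c\sum_{k\le0}t_k^{1-r}d_k^r\Big]\le h_0 .
\end{equation}
Since $h_k=\sum_{i\ge0}d_{k-i}$, Minkowski's inequality yields
\[
\Big(\sum_{k\le0}t_k^{1-r}h_k^r\Big)^{1/r}\le\sum_{i\ge0}2^{-i(r-1)/r}\Big(\sum_{k\le0}t_k^{1-r}d_k^r\Big)^{1/r}.
\]
So \eqref{dsum} holds with $h_k$ in place of $d_k$, for a smaller constant $c=c(m,p)$.

As $n\to\infty$, the bounded functions $\sum_{k\le0}t_k^{1-r}h_k^r$ increase to $P_\tau u_0$. By Lemma \ref{props}(e), $z_\tau[cP_\tau u_0]\le z_\tau[u_0]$. Since $\tau$ is arbitrary, $\K(u_0)\le1/c$.
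\end{proof}

The following consequence is how we shall estimate $\K$ from above.

\begin{lemma}\label{majorant}
Let $0\le g\le F\in L^1_\loc(M)$. Then $\K(g)\le C\K(F)$. If moreover $\T F\le AF$ for some $A>0$, then $\K(g)\le CA$.
\end{lemma}

\begin{proof}
Let $\lambda>0$ satisfy $\lambda^a\K(F)<\varepsilon_0$. The solutions of \eqref{approx} with datum $\lambda g$ lie below those with datum $\lambda F$. So they too increase to a global solution, and $\lambda^a\K(g)\le C_0$ by Theorem \ref{main}(ii) and \eqref{homog}. This proves the first claim.

If $\T F\le AF$, then \eqref{PT} gives $t(J_tF)^p\le P_tF\le2^rAF$. Hence $(J_tF)^m\in L^1_\loc$, and $\K(F)\le2^rA$ because $J_t$ is order preserving.
\end{proof}

\section{Estimates under Faber--Krahn inequalities}\label{secFK}

In this section \eqref{FK} is in force, and we write $d\sigma(s)=\frac{ds}{s\Lambda(s)}$. We begin with an elementary fact, which is also used in Section \ref{secE}.

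\begin{lemma}\label{layer}
Let $y,W\ge0$ be measurable on $(0,\infty)$ and let $K>0$. If $y(t)^m\le(K\lambda)^m+W(\lambda)/t$ for all $t,\lambda>0$, then
\[
\int_0^\infty y(t)^p\,dt\le p\,2^pK^a\int_0^\infty\lambda^{a-1}W(\lambda)\,d\lambda .
\]
\end{lemma}

\begin{proof}
If $y(t)>2K\lambda$, then $t\le W(\lambda)(K\lambda)^{-m}$. It remains to use the identity $\int y^p\,dt=p(2K)^p\int_0^\infty\lambda^{p-1}|\{y>2K\lambda\}|\,d\lambda$.
\end{proof}

The next lemma is a Faber--Krahn version of Talenti's rearrangement estimate \cite{Tal}.

\begin{lemma}\label{talenti}
Let $0\le z\in H_0^1(\Omega)\cap L^\infty(\Omega)$ satisfy $-\Delta z\le g$ weakly, where $0\le g\in L^\infty(\Omega)$. Then
\[
z^*(v)\le z^*(w/2)+3\int_v^wg^{**}\,d\sigma\qquad\text{for }0<v<w .
\]
\end{lemma}

\begin{proof}
Let $s>0$ and suppose that $d:=z^*(s/2)-z^*(s)>0$. The function $\psi=(z-z^*(s))_+\wedge d$ is nonzero on a set of measure at most $s$, and equals $d$ on a set of measure at least $s/2$. Using it as a test function,
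\[
\Lambda(s)\,d^2\,\frac s2\le\|\nabla\psi\|_2^2\le\int g\psi\,d\mu\le d\,s\,g^{**}(s).
\]
Thus $z^*(s/2)-z^*(s)\le2g^{**}(s)/\Lambda(s)$ for all $s>0$. Integrate against $ds/s$ over $(v,w)$. The left-hand side becomes
\[
\int_{v/2}^vz^*\frac{ds}s-\int_{w/2}^wz^*\frac{ds}s\ge\big(z^*(v)-z^*(w/2)\big)\log2,
\]
and $2/\log2<3$.
\end{proof}

\begin{proposition}\label{Tbound}
If $\Psi(1)<\infty$, then $\|\T g\|_\Lambda\le C_1\|g\|_\Lambda^{q}$ for all $g\ge0$, where $C_1=C_1(m,p)$.
\end{proposition}

\begin{proof}
First let $g\in L^\infty(\Omega)$ and $\phi_t=J_t^\Omega g$. We claim that, for all $v,t,\lambda>0$,
\begin{equation}\label{rearr}
\phi_t^*(v)^m\le(2\lambda)^m+\frac3t\int_v^\infty g^{**}\,\one_{\{g^{**}>\lambda\}}\,d\sigma .
\end{equation}
Recall that $\phi_t^*\le g^{**}$, by Lemma \ref{props}(d). This settles the case $g^{**}(v)\le\lambda$. Otherwise, let $w>v$ be the first point at which $g^{**}(w)=\lambda$. Then $\phi_t^*(w/2)\le g^{**}(w/2)\le2\lambda$, and \eqref{rearr} follows from Lemma \ref{talenti} with $z=t\phi_t^m$.

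Lemma \ref{layer} now gives $\int_0^\infty\phi_t^*(v)^p\,dt\le C\int_v^\infty(g^{**})^q\,d\sigma$. Hence, if $\mu(E)\le v$,
\[
\int_E\int_0^\infty\phi_t^p\,dt\,d\mu\le\int_0^v\!\!\int_0^\infty\phi_t^*(s)^p\,dt\,ds\le C\int_0^\infty\min\{s,v\}\,g^{**}(s)^q\,d\sigma(s).
\]
By monotone convergence, the same bound holds for $\int_E\T g\,d\mu$ and every $g\ge0$. Thus
\begin{equation}\label{two}
(\T g)^{**}(v)\le C\|g\|_\Lambda^q\Big(\frac1v\int_0^vs\,\Psi(s)^{-1-\frac1a}\,d\sigma(s)+\int_v^\infty\Psi(s)^{-1-\frac1a}\,d\sigma(s)\Big).
\end{equation}

The function $\Psi$ is nondecreasing, and $\Psi(s)\ge\sigma((0,s))$. So $2\Psi(s)\ge\Psi(v)+\sigma((v,s))$ for $s>v$, and the second integral in \eqref{two} is at most
\[
C\int_0^\infty(\Psi(v)+y)^{-1-\frac1a}\,dy=C\,\Psi(v)^{-1/a}.
\]
Similarly, $\Theta(s):=s^{-a}\Psi(s)=\int_0^\infty\max\{s,\xi\}^{-a}d\sigma(\xi)$ is nonincreasing, and $2\Theta(s)\ge\Theta(v)+\int_s^v\xi^{-a}d\sigma(\xi)$ for $s<v$. The first integral in \eqref{two} therefore equals
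\[
\int_0^v\Theta(s)^{-1-\frac1a}s^{-a}\,d\sigma(s)\le C\,\Theta(v)^{-1/a}=C\,v\,\Psi(v)^{-1/a}.
\]
Inserting both bounds into \eqref{two} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFK}]
We may assume that $0<\|u_0\|_\Lambda<\infty$. Let $A=2^qC_1\|u_0\|_\Lambda^a$, and define $F_0=u_0$ and $F_{k+1}=u_0+A^{-1}\T F_k$. This sequence increases, and $\|F_k\|_\Lambda\le2\|u_0\|_\Lambda$ by Proposition \ref{Tbound} and induction. Its limit $F$ is thus locally integrable, and $F=u_0+A^{-1}\T F$ by Lemma \ref{props}(c). Lemma \ref{majorant} gives \eqref{KFK}.

Now let $\K(u_0)<\varepsilon_0$. By \eqref{unest} and Lemma \ref{props}(d),
\begin{equation}\label{unstar}
u_n(t)^{**}\le Cu_0^{**}\qquad\text{for all }n\text{ and }t>0,
\end{equation}
and the same follows for $u$. To prove \eqref{smoothFK}, fix $t$ and $n$. Let $V$ solve \eqref{forced} in $\Omega_n$ with $f=0$ and $g=u_n(t/2)$. For $s\ge t/2$, set
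\[
\bar V(s)=\frac{2s}t\,V(\vartheta(s)),\qquad\vartheta(s)=\int_{t/2}^s(2y/t)^{m-1}dy .
\]
Then $\bar V_s=\Delta\bar V^m+\bar V/s$, while $u_n(s)^p\le u_n(s)/s$ by \eqref{unest}. By comparison,
\begin{equation}\label{restart}
u_n(t)\le2\,V\Big(\frac{2^m-1}{2m}\,t\Big).
\end{equation}

By the first assertion of Proposition \ref{duhamel}, $-\Delta V(s)^m\le\frac{\|V(s)\|_\infty}{(m-1)s}$ for a.e.\ $s$. Also $V(s)^{**}\le g^{**}\le Cu_0^{**}$, by Lemma \ref{props}(d) applied along the Euler scheme. Lemma \ref{talenti}, with $v\to0$, gives
\[
\|V(s)\|_\infty^m\le C\,u_0^{**}(w)^m+\frac{3\,\|V(s)\|_\infty}{(m-1)s}\,\sigma((0,w))\qquad\text{for all }w>0.
\]
Therefore $\|V(s)\|_\infty\le Cu_0^{**}(w)+C\big(\sigma((0,w))/s\big)^{1/(m-1)}$. This holds for every $s>0$, since $\|V(s)\|_\infty$ is nonincreasing. We insert it into \eqref{restart} and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corS}]
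Assume (a). By H\"older's inequality, \eqref{FK} holds with $\Lambda(v)=C_s^2v^{-2/N}$. Then
\[
\Psi(v)=C_s^{-2}\Big(\frac N2+\frac1{a-2/N}\Big)v^{2/N},
\]
so $\|\cdot\|_\Lambda$ is a multiple of $\|\cdot\|_{p_0,\infty}$. Theorem \ref{thmFK} gives (b), with the stated $\varepsilon$.

In \eqref{smoothFK} use $u_0^{**}(v)\le\|u_0\|_{\nu,\infty}v^{-1/\nu}$, and choose $v$ so that $v^{\frac2N+\frac{m-1}\nu}=t\|u_0\|_{\nu,\infty}^{m-1}$. This proves \eqref{smoothS} for $s=\infty$. The case $s<\infty$ follows from $u(t)^{**}\le Cu_0^{**}$ and the interpolation inequality $\|g\|_s\le C(\nu,s)\|g\|_{\nu,\infty}^{\nu/s}\|g\|_\infty^{1-\nu/s}$.

Inequality \eqref{S} implies the same inequality with the Lorentz norm of $L^{2N/(N-2),2}$ on the left, up to a factor depending on $N$ \cite{BCLS}. By \eqref{unstar} and H\"older's inequality in Lorentz spaces,
\[
\int u_n^a\psi^2\,d\mu\le C(m,p,N)\,C_s^{-2}\varepsilon^a\|\nabla\psi\|_2^2\qquad\text{for all }\psi\in H_0^1(\Omega_n).
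\]
With $\psi=u_n^{(m+\nu-1)/2}$, the usual energy inequality (as in \cite[Lemma 4.1]{GMP1}) reads
\[
\frac1\nu\frac d{dt}\|u_n\|_\nu^\nu\le-\frac{4m(\nu-1)}{(m+\nu-1)^2}\|\nabla\psi\|_2^2+\int u_n^a\psi^2\,d\mu .
\]
The right-hand side is nonpositive if $\varepsilon$ is small in terms of $\nu$. Hence $\|u(t)\|_\nu\le\|u_0\|_\nu$.

Clearly (b) implies (c). To show that (c) implies (a), we use Kaplan's eigenfunction method \cite{Kap}. Let $\lambda_1$ be the first Dirichlet eigenvalue of a smooth domain $\Omega\Subset M$, and let $\varphi>0$ be the eigenfunction with $\int_\Omega\varphi\,d\mu=1$. The datum $u_0=\frac\varepsilon2\mu(\Omega)^{-1/p_0}\one_\Omega$ has a global solution. Let $Z=Z_0$ be given by Lemma \ref{lemZ} with $\tau=\lambda_1^{-(p-1)/a}$.

If $G$ is smooth, convex, zero near $0$ and $0\le G'\le1$, then $G(\varphi)\in C_c^\infty(\Omega)$ and $-\Delta G(\varphi)\le\lambda_1\varphi$. Letting $G$ tend to the identity on $[0,\infty)$ we get $-\int\varphi\Delta Z\,d\mu\le\lambda_1\int\varphi Z\,d\mu$. Write $(Z/\tau)^{1/m}=\lambda_1^{1/a}y$. Then \eqref{Zeq} with $k=0$ gives
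\[
\frac\varepsilon2\mu(\Omega)^{-1/p_0}=\int u_0\varphi\,d\mu\le\lambda_1^{1/a}\int(y+y^m-c_1y^p)\,\varphi\,d\mu\le C\lambda_1^{1/a}.
\]
So $\lambda_1(\Omega)\ge c\,\varepsilon^a\mu(\Omega)^{-2/N}$ for every smooth $\Omega\Subset M$. For $N\ge3$ such a bound is equivalent to \eqref{S} \cite{Car,BCLS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corP}]
Now \eqref{FK} holds with $\Lambda(v)=\max\{C_p^2,\,C_s^2v^{-2/N}\}$. So $d\sigma\asymp\min\{1,s^{2/N}\}\,ds/s$, and the formula for $\Psi$ follows by integration. The conditions on $\nu$ make $v^{-1/\nu}\Psi(v)^{1/a}$ bounded, so $\|u_0\|_\Lambda$ is at most a multiple of $\|u_0\|_{\nu,\infty}$. Finally, \eqref{smoothP} is \eqref{smoothFK} with $v=t^{\nu/(m-1)}$.
\end{proof}

\section{Proof of Theorem \ref{thmE}}\label{secE}

Here $M=\R^N$, and constants may also depend on $N$. For $g\ge0$ and $\gamma\ge0$ let
\[
\mathcal M_\gamma g(x)=\sup_{R>0}\frac{R^\gamma}{|B_R|}\int_{B_R(x)}g\,dy .
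\]
We use two known results, valid for $1<q<\infty$ and $0<\alpha q'<N$. The first is the Muckenhoupt--Wheeden inequality (\cite{MW}; see also \cite[Section 3.6]{AH}):
\begin{equation}\label{MWineq}
\|I_\alpha g\|_q\le C\|\mathcal M_\alpha g\|_q .
\end{equation}
The second is due to Maz'ya and Verbitsky \cite{MV}. If $[g]<\infty$, then $I_\alpha g$ is finite a.e.\ and
\begin{equation}\label{MVineq}
I_\alpha\big((I_\alpha g)^q\big)\le C_3\,[g]^{q-1}I_\alpha g,\qquad C_3=C_3(N,\alpha,q).
\end{equation}
The link with problem \eqref{problem} is the following two-sided estimate.

\begin{proposition}\label{riesz}
For every measurable $g\ge0$ on $\R^N$,
\[
\T g\le C\,(I_\alpha g)^q,\qquad\int\T g\,dx\ge c\int(I_\alpha g)^q\,dx .
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $g$ is bounded, compactly supported and nonzero.

\emph{Upper bound.} By translation it suffices to argue at $x=0$. Let $I=I_\alpha g(0)$. Given $\lambda>0$, let $R=(I/\lambda)^{1/\alpha}$. Then
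\begin{equation}\label{balls}
\int_{B_s(0)}g\,dy\le Is^{N-\alpha}\le\lambda s^N\qquad\text{for all }s\ge R .
\end{equation}
We spread the mass at each point $y$ uniformly over the ball with centre $y$ and radius $\varrho(y)=\frac12\max\{R,|y|\}$. The resulting density is
\[
h(x)=\int\frac{\one_{\{|x-y|<\varrho(y)\}}}{|B_{\varrho(y)}|}\,g(y)\,dy .
\]
The function $\varrho$ is $\frac12$-Lipschitz. So $|x-y|<\varrho(y)$ implies $\frac23\varrho(x)\le\varrho(y)\le2\varrho(x)$ and $|y|\le4\varrho(x)$. By \eqref{balls}, $h\le K\lambda$ with $K=6^N/|B_1|$.

Let $w$ be the Newtonian potential of $g-h$. It is continuous, and $-\Delta w=g-h$. The Newtonian potential of $\delta_y-|B_\varrho|^{-1}\one_{B_\varrho(y)}$ lies between $0$ and $C|x-y|^{2-N}$, and vanishes outside $B_\varrho(y)$. Since $|y|<\varrho(y)$ only if $|y|<R$, we get
\[
w\ge0,\qquad w(0)\le W(\lambda):=C\int_{\{|y|^\alpha<I/\lambda\}}|y|^{2-N}g(y)\,dy .
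\]
The function $Z=w+t(K\lambda)^m$ satisfies $(Z/t)^{1/m}-\Delta Z\ge K\lambda+g-h\ge g$. By Lemma \ref{props}(a) and continuity, $z_t^{\Omega_n}[g]\le Z$ at every point. Hence $(J_tg)(0)^m\le(K\lambda)^m+W(\lambda)/t$. As $2-\alpha a=\alpha$, Lemma \ref{layer} yields
\[
\T g(0)\le C\,I^a\int|y|^{2-N-\alpha a}g(y)\,dy=C\,I^{q}.
\]

\emph{Lower bound.} Fix $x$ and $R>0$, and suppose that the mean $\lambda$ of $g$ over $B_R(x)$ is positive. Let $Y(t)=\mathcal M_0\big((J_tg)^m\big)(x)$. Test \eqref{res} with a standard cut-off function equal to $1$ on $B_R(x)$ and supported in $B_{2R}(x)$. With Jensen's inequality this gives
\[
\lambda\le C\big(Y(t)^{1/m}+tR^{-2}Y(t)\big).
\]
So $Y(t)\ge c\lambda^m$ whenever $t\le R^2\lambda^{1-m}$, and therefore $\int_0^\infty Y^r\,dt\ge cR^2\lambda^q=c(R^\alpha\lambda)^q$. Taking the supremum over $R$,
\[
(\mathcal M_\alpha g)^q\le C\int_0^\infty\Big(\mathcal M_0\big((J_tg)^m\big)\Big)^r\,dt .
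\]
We integrate in $x$, and conclude by \eqref{MWineq} and the Hardy--Littlewood maximal theorem in $L^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
We may assume that $u_0\not\equiv0$. Suppose first that $[u_0]<\infty$. Put $A=C_3[u_0]^a$ and $F=u_0+A^{-1}(I_\alpha u_0)^q$. By \eqref{MVineq}, $I_\alpha F\le2I_\alpha u_0<\infty$ a.e., so $F\in L^1_\loc$. By Proposition \ref{riesz},
\[
\T F\le C(I_\alpha u_0)^q\le CAF .
\]
Lemma \ref{majorant} gives $\K(u_0)\le C[u_0]^a$.

For the reverse inequality, note that in $\R^N$ we have $\int J_th\,dx=\int h\,dx$ for all $h\ge0$. Indeed, if $h\in L^1\cap L^\infty$, then $z_t[h]\in L^1$, and it suffices to test \eqref{res} with cut-off functions $\psi(x/R)$ and let $R\to\infty$. The general case follows by monotone convergence.

Suppose that $\K(u_0)<\infty$. Let $E$ be compact and let $g=u_0\one_E$. By Lemma \ref{majorant}, $\K(g)\le C\K(u_0)$. Integrating the inequality that defines $\K(g)$, we get $\int P_tg\,dx\le\K(g)\int g\,dx$ for all $t$. By \eqref{PT} and Proposition \ref{riesz},
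\[
\|I_\alpha g\|_q^q\le C\,\K(u_0)\int g\,dx .
\]
If $\psi\ge0$ and $I_\alpha\psi\ge1$ on $E$, it follows that
\[
\int g\,dx\le\int\psi\,I_\alpha g\,dx\le\|\psi\|_{q'}\Big(C\,\K(u_0)\int g\,dx\Big)^{1/q}.
\]
Since $q'/q=1/a$, we conclude that $\int_Eu_0\,dx\le C\,\K(u_0)^{1/a}\capa_{\alpha,q'}(E)$. The last assertion of the theorem now follows from Theorem \ref{main}.
\end{proof}

\end{document}
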